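\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\def\O{\mathcal{O}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\sC{\mathscr{C}}
\def\BC{\mathcal{BC}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\La{\Lambda}
\def\lra{\longrightarrow}
\def\ov{\overline}
\def\wt{\widetilde}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\rk{{\rm rk}\,}
\def\pr{\noindent{\it Proof}: }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
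\newtheorem*{thC}{Theorem C}

\title{Commutative subfields of the skew fields of Colmez and Fontaine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent Abstract: {\it Let $C$ be the completion of an algebraic closure of $\Q_p$ and $X$ the Fargues--Fontaine curve. The endomorphisms of $C$ in the category of Banach--Colmez spaces modulo finite dimensional $\Q_p$-vector spaces form a skew field $\sC$, discovered by Colmez (cf. \cite{Co}, \cite{LB}).

We determine its maximal commutative subfields. They are the residue fields of the closed points of $X$, the function fields of curves over $\Q_p$ and the infinite algebraic extensions of $\Q_p$, and every field of this list occurs. The proof attaches to an element of $\sC$ a vector bundle on
$$X\otimes_{\Q_p}\Q_p(\lambda)$$
on which its centraliser acts. We deduce that two commuting elements of Fontaine's skew field of almost endomorphisms of $C$ (cf. \cite{Fo03}) are always algebraically dependent.}

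\section{Introduction}

\subsection{} Throughout, $p$ is a prime, $C$ is the completion of an algebraic closure $\ov\Q_p$ of $\Q_p$, and $X$ is the curve which Fargues and Fontaine \cite{FF} attach to $\Q_p$ and $C^\flat$. The residue field $C_x$ of a closed point $x$ of $X$ is a complete algebraically closed extension of $\Q_p$. There is a distinguished point $\infty$, with $C_\infty=C$.

In \cite{Co}, Colmez constructed the abelian category $\BC$ of {\it Banach--Colmez spaces}, whose objects differ from finite dimensional $C$-vector spaces by finite dimensional $\Q_p$-vector spaces. In the same paper he studied a skew field $\sC$, whose elements are certain multivalued additive analytic maps from $C$ to $C$ and whose multiplication is composition. He showed that its centre is $\Q_p$ and that $C$ is a maximal commutative subfield.

Le Bras \cite{LB} proved that $\BC$ is obtained from the category of coherent $\O_X$-modules by tilting. He identified $\sC$ with the ring of endomorphisms of the skyscraper sheaf $C$ in the quotient of $\BC$ by the finite dimensional $\Q_p$-vector spaces ({\it loc.cit.}, \S 7). All the skyscraper sheaves $C_x$ become isomorphic in this quotient, so each field $C_x$ is a subfield of $\sC$, well defined up to conjugation. To our knowledge, these are the only maximal commutative subfields which have been identified so far.

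For Hamilton's quaternions, to which $\sC$ is often compared, all the maximal commutative subfields are conjugate to $\mathbb{C}$. The problem we solve is the corresponding one for $\sC$: What are its maximal commutative subfields? In particular, do they all come from points of $X$?

\subsection{} Call {\it function field} a finitely generated extension of $\Q_p$ of transcendence degree $1$. The answer is:

\begin{thA} Each maximal commutative subfield of $\sC$ is of one of the following three kinds:

i) a conjugate of $C_x$, for a unique closed point $x$ of $X$,

ii) a function field,

iii) an infinite algebraic extension of $\Q_p$.

\noindent Conversely, each $C_x$ is a maximal commutative subfield of $\sC$, and every function field and every infinite algebraic extension of $\Q_p$ is $\Q_p$-isomorphic to a maximal commutative subfield of $\sC$.
\end{thA}

Thus curves of all genera appear. Taking $\ov\Q_p$ in (iii) shows that a maximal commutative subfield need not come from $X$ even when it is algebraically closed.

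The first half of theorem A comes from a description of centralisers. Any $f\in\sC$ can be written, up to conjugation, as a quotient $\a^{-1}\b$ of two morphisms between connected Banach--Colmez spaces of dimension $1$. The {\it height} $h(f)$ is the smallest possible dimension of $\ker\a$ (\S\ref{height}).

\begin{thB} Let $f\in\sC$ be transcendental over $\Q_p$ and let $Z(f)$ be its centraliser.

i) If $h(f)=0$, then $Z(f)$ is conjugate to $C_x$ for a unique closed point $x$.

ii) If $h(f)>0$, then $Z(f)$ has dimension at most $h(f)^2$ over $\Q_p(f)$. Moreover, for every commutative subfield $L$ containing $\Q_p(f)$, the degree $[L:\Q_p(f)]$ divides $h(f)$ and is different from $h(f)$.
\end{thB}

Now let $K\subset\ov\Q_p$ be a finite extension of $\Q_p$, with absolute Galois group $G_K$. Fontaine \cite{Fo03} defined the abelian category $\cC(G_K)$ of {\it almost $C$-representations}, a full subcategory of the category of Banach representations of $G_K$. He showed that its quotient by the finite dimensional representations is semi-simple, with $C$ as its only simple object. The endomorphisms of this object form a skew field $\cD_K$. His description of $\cC(G_K)$ by equivariant sheaves on $X$ \cite{Fo20} embeds $\cD_K$ in $\sC$, and we obtain:

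\begin{thC} If $f\in\cD_K$ is transcendental over $\Q_p$, then its centraliser, in $\cD_K$ or in $\sC$, is finite dimensional over $\Q_p(f)$. Such elements exist. In particular, two commuting elements of $\cD_K$ are algebraically dependent over $\Q_p$.
\end{thC}

\subsection{Contents}\

In \S 2, we collect what we need about $X$ (\S 2.1) and $\BC$ (\S 2.2). We describe the elements of $\sC$ by their graphs (\S 2.3) and we treat the subfields $C_x$ (\S 2.4).\\

Theorem B is proved in \S 3. After a preliminary result on line bundles (\S 3.1), we define the height (\S 3.2). We then show (\S 3.3) that, for a presentation $f=\a^{-1}\b$ of minimal height, $Z(f)$ acts on the kernel of $\lambda\a-\b$, where $\lambda$ is an indeterminate. Finiteness follows because the only global functions on $X$ are the constants (\S 3.4). The model for this argument is the theory of commuting differential operators of Burchnall and Chaundy \cite{BuC}, in the sheaf-theoretic form given to it by Krichever, Drinfeld and Mumford (cf. \cite{Dr}, \cite{Mu}).\\

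In \S 4, we realise the function field of an arbitrary curve $Y$. This requires a bundle of rank $2$ on $X\times Y$ having no section over the generic point of $Y$. We get it by deforming a bundle given by Serre's construction \cite{Se} and applying Baire's theorem (\S 4.2). The deformation argument (\S 4.1) is an elementary counterpart, at the level of points, of the Jacobian criterion of \cite{FS}, IV.4. Analytic maps between the Banach spaces underlying Banach--Colmez spaces are also used by Howe and Li \cite{HL}.\\

In \S 5, we realise the infinite algebraic extensions (\S 5.2). The main ingredient is a bound for the space of algebraic points on the graph of an element of $\sC$ (\S 5.1).\\

The proofs of theorems A and C are completed in \S 6.

\subsection{A remark on what is left open}\

Theorem C implies that a maximal commutative subfield of $\cD_K$ is either algebraic over $\Q_p$ or a function field. We do not determine which of these fields occur in $\cD_K$, since the constructions of \S 4 and \S 5 are not Galois equivariant. Nor do we determine which non commutative algebras occur in theorem B (ii).

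\subsection{Conventions and notations}\

Tensor products, products of schemes and dimensions are taken over $\Q_p$ unless another base is indicated. Embeddings of fields are $\Q_p$-linear. For an extension $L$ of $\Q_p$, we put $X_L=X\otimes L$. A {\it curve over $\Q_p$} is smooth, projective and connected, but need not be geometrically connected. A vector bundle is {\it trivial} if it is free.

\section{Banach--Colmez spaces and the skew field $\sC$}

Most of this section is known (cf. \cite{Co}, \cite{LB}) or is a formal consequence of the classification of vector bundles on $X$.

\subsection{The curve $X$}\label{curve}\

We use the following results of \cite{FF}.
\begin{itemize}
\item $X$ is a separated, integral, regular, noetherian $\Q_p$-scheme of dimension $1$, and $H^0(X,\O_X)=\Q_p$. Closed points have degree $1$, the degree identifies ${\rm Pic}(X)$ with $\Z$, and $\O_X(1)$ is ample.
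\item Every vector bundle is a direct sum of stable bundles $\O_X(\mu)$, $\mu\in\Q$ (th.~8.2.10). If $\mu=d/h$ in lowest terms, with $h>0$, then $\O_X(\mu)$ has degree $d$ and rank $h$, and its endomorphisms form a central division algebra of dimension $h^2$ over $\Q_p$. The space $H^0(X,\O_X(\mu))$ is zero for $\mu<0$ and infinite dimensional for $\mu>0$, and $H^1(X,\O_X(\mu))=0$ if and only if $\mu\geq 0$.
\item For $E$ finite over $\Q_p$, the same statements hold for $X_E$, with $E$ in place of $\Q_p$. The \'etale fundamental group of $X_E$ is $G_E$ (th.~8.6.1).
\item $G_{\Q_p}$ acts on $X$. It fixes $\infty$, acts in the usual way on $C_\infty=C$, and has no other finite orbit of closed points (prop.~10.1.1).
\end{itemize}

In particular, a bundle on $X$ or on $X_E$ is trivial if and only if its $H^1$ vanishes and its $H^0$ is finite dimensional. So a bundle on $X_E$ is trivial if and only if its direct image on $X$ is.

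As $X$ is normal, $\Q_p$ is algebraically closed in its field of rational functions $\Q_p(X)$. Hence, if $Y$ is a curve over $\Q_p$ with function field $L$, the schemes $X\times Y$ and $X_L$ are integral. They are regular and noetherian, of dimension at most $2$.

\subsection{The category $\BC$}\label{bc}\

Consider the objects of $D^b({\rm Coh}(X))$ of the form
$$\cF'[1]\oplus\cF''\ ,$$
where $\cF'$ is a bundle with slopes $<0$ and $\cF''$ is a coherent sheaf with slopes $\geq0$ (torsion has slope $+\infty$). They form the heart of a $t$-structure \cite{HRS}. By the main theorem of \cite{LB}, this heart is equivalent to Colmez's category, and we take it as the definition of $\BC$.

The functor $W\mapsto |W|=\Hom(\O_X,W)$ is exact and faithful on $\BC$. Each $|W|$ is a $p$-adic Banach space and morphisms induce continuous maps \cite{Co}. As cokernels exist, {\it these maps have closed image}.

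Degree and rank are additive on $\BC$. The degree is $\geq0$, while the rank may be negative. The objects of degree $0$ are the $U\otimes\O_X$, with $U$ a finite dimensional $\Q_p$-vector space. We call them {\it finite} and write $U$ for $U\otimes\O_X$. Any finite dimensional subspace of $|W|$ is a subobject of $W$. The finite objects form a Serre subcategory. We denote by $\cQ$ the quotient category, and we put
$$\sC=\End_\cQ(C)\ .$$

\subsection{Elementary objects and graphs}\label{graphs}\

We call {\it elementary} an object of $\BC$ of degree $1$ with no non zero finite quotient. By \S\ref{curve}, these are the objects
$$\O_X(1/h)\ \ ,\ \ C_x\ \ ,\ \ \O_X(-1/h)[1]\qquad(h\geq1),$$
of respective ranks $h$, $0$ and $-h$. Every object of degree $1$ is the direct sum of an elementary object and a finite one. The additivity of degree and rank gives the following properties.
\begin{itemize}
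\item A morphism with elementary source which vanishes in $\cQ$ is zero, since its image is finite.
\item A non zero morphism $W\to W'$ between elementary objects is an epimorphism. Its kernel is finite, of dimension $\rk W-\rk W'$. If $W$ and $W'$ are sheaves, it is therefore a surjection of sheaves whose kernel is a trivial bundle.
\item The quotient of an elementary object by a finite subobject is elementary.
\end{itemize}
By the last property, any two elementary objects have a common quotient $\O_X(-1/h)[1]$. So they are all isomorphic in $\cQ$, where they are simple. Thus $\sC$ is a skew field, and for $W$ elementary we have an isomorphism $\End_\cQ(W)\simeq\sC$, well defined up to conjugation.\\

Let $g_i:W\to W_i$ ($1\leq i\leq m$) be morphisms of $\cQ$ between elementary objects, not all zero. The image of $(g_i)$ comes from a subobject of degree $1$ of $\bigoplus W_i$, which we may take to be elementary. It is then unique, because two such subobjects have an intersection of degree $1$. We call it the {\it graph of the family $(g_i)$}. A morphism of $\BC$ which maps a graph into a given subobject in $\cQ$ does so already in $\BC$.

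For $g\in\Hom_\cQ(W,W')$, let $\Gamma_g\subset W\oplus W'$ be the graph of $(1,g)$, and let $U_g\subset W'$ be the kernel of the projection $\Gamma_g\to W$. For $U\subset W'$ finite, $g$ is represented by a morphism $W\to W'/U$ if and only if $U_g\subset U$.

For $g\in\sC$, we identify $\Gamma_g$ with the subspace $|\Gamma_g|$ of $C^2$, and we put
$$\nu(g)=\dim U_g=\rk\Gamma_g\ .$$
So $\nu(g)=0$ if and only if $g\in C$. If $V$ is a $\Q_p$-subspace of $C$, we put
$$g[V]=\{v'\in C\mid (v,v')\in\Gamma_g\text{ for some }v\in V\}\ .$$
This space contains $U_g$, with codimension at most $\dim V$.

\begin{lemma}\label{calcul} For $g,g'\in\sC$, we have
$$U_{g+g'}\subset U_g+U_{g'}\ \ \text{ and }\ \ U_{gg'}\subset g[U_{g'}]\subset U_{gg'}+U_g\ .$$
In particular $\nu(gg')\leq\nu(g)+\nu(g')$. If $R\subset\sC$ is a finite dimensional subalgebra, then $U_R=\sum_{a\in R}U_a$ is finite dimensional and every element of $R$ is induced by an endomorphism of $C/U_R$.
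\end{lemma}

\pr The first inclusion is clear. The graph of $(1,g',gg')$ projects onto $\Gamma_{g'}$, onto $\Gamma_{gg'}$ and into $\Gamma_g$. Hence, for its elements of the form $(0,v',v'')$, we have $(v',v'')\in\Gamma_g$, while $v'$ runs through all of $U_{g'}$ and $v''$ through all of $U_{gg'}$. This gives the two other inclusions. Finally, $U_R$ is the sum of the $U_a$ for $a$ in a basis of $R$, and $a[U_R]\subset U_R$ for all $a\in R$. \qed

\subsection{The subfields $C_x$}\

\begin{prop}\label{scalar} Let $x,x'$ be closed points, $c\in C_x^\times$, $c'\in C_{x'}^\times$, and let $u:C_x\to C_{x'}$ be a non zero morphism of $\cQ$ such that $uc=c'u$. Then $c'U_u=U_u$. If $c'$ is transcendental over $\Q_p$, then $x=x'$, $u\in C_x$ and $c=c'$.
\end{prop}

\pr The automorphism $(c,c')$ preserves $\Gamma_u$, whence the first assertion. A transcendental element preserves no non zero finite dimensional subspace of $C_{x'}$. So in that case $U_u=0$, and $u$ is a non zero morphism of skyscraper sheaves. \qed\\

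In particular, the centraliser of a transcendental element of $C_x$ is $C_x$. This recovers the maximality of $C_x$, and also the computation of the centre:

\begin{cor}\label{sn} The centre of $\sC$ is $\Q_p$. Any two embeddings in $\sC$ of a finite extension of $\Q_p$ are conjugate.
\end{cor}

\pr Choose $x\neq\infty$. An isomorphism $C_x/\Q_p\simeq\O_X(-1)[1]\simeq C/\Q_p$ gives $u:C_x\to C$ with $U_u=\Q_p$. A non zero central element acts on $C_x$ and on $C$ by scalars $c$ and $c'$, and $uc=c'u$. So $c'\Q_p=\Q_p$. The second assertion is the Skolem--Noether theorem, which holds for finite dimensional simple subalgebras of an arbitrary skew field over its centre. \qed

\section{Pencils and the sheaves $\cE(M)$}

\subsection{Line bundles on $X\times Y$}\

\begin{prop}\label{pic} Let $Y$ be a curve over $\Q_p$ with function field $L$. A line bundle $\cL$ on $X\times Y$ which is trivial on $X\times y$ for one closed point $y$ is trivial on $X_L$.
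\end{prop}

\pr Triviality on $X_L$ means that $H^0(X_L,\cL)\otimes_L\O_{X_L}\to\cL$ is an isomorphism, and this can be checked after a finite extension of $L$. So we may assume that $Y$ is geometrically connected over a finite extension $E$ of $\Q_p$ and that $y\in Y(E)$. Then $X\times Y=X_E\times_EY$. After a twist by a multiple of $y$, the bundle $\cL$ defines a morphism
$$j:X_E\lra J$$
to the Jacobian of $Y$. It suffices to show that $j$ is constant. Indeed, $\cL$ is then the external product of a line bundle on $X_E$ and a line bundle on $Y$, and restriction to $y$ shows that the first one is trivial.

The torsion subgroup of $J(E)$ is finite, so there is a prime $\ell\neq p$ with $H^0(G_E,J[\ell])=0$. As $J[\ell]$ is its own Cartier dual, Tate's local duality and Euler characteristic formula give $H^1(G_E,J[\ell])=0$. Since $G_E$ is the fundamental group of $X_E$, the Kummer sequence shows that $J(X_E)$ is $\ell$-divisible.

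Let $\Theta$ be a symmetric very ample line bundle on $J$. The integer $\deg j^*\Theta$ is divisible by $\ell^{2n}$ for all $n$, hence is zero. So $j^*\Theta$ is trivial and the homogeneous coordinates of $j$ lie in $E$. \qed

\subsection{The height}\label{height}\

A {\it pencil} is a pair of morphisms
$$M=(\a,\b:W\lra W')$$
between two elementary objects, with $\a\neq0$. The element $\a^{-1}\b$ of $\End_\cQ(W)$ defines a conjugacy class in $\sC$, and we say that $M$ {\it presents} the elements of this class. For instance, the two projections $\Gamma_f\to C$ present $f$. We put
$$h(M)=\dim\ker\a=\rk W-\rk W'\ .$$
The {\it height} $h(f)$ is the minimum of $h(M)$ over the pencils which present $f$. A pencil attaining the minimum is {\it minimal}. A pencil is {\it effective} if $W$ and $W'$ are sheaves, that is, if $\rk W'\geq0$.

\begin{prop}\label{minimal} Let $f\in\sC$.

i) We have $h(f)=0$ if and only if $f$ is conjugate to an element of some $C_x$.

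ii) If $h(f)>0$, then $f$ is presented by a minimal pencil whose terms are vector bundles.

\noindent In both cases, $f$ is presented by a minimal pencil which is effective.
\end{prop}

\pr i) The equality $h(f)=0$ means that $f$ is conjugate to an endomorphism of an elementary object. If this object is not a skyscraper sheaf, then $f$ is algebraic over $\Q_p$, hence conjugate to an element of $C$ (cor.~\ref{sn}).

ii) Let $M$ be minimal and let $\Gamma\subset W\oplus W$ be the graph of $\a^{-1}\b$. Its projections $\pi_1,\pi_2:\Gamma\to W$ present $f$. As $\a\pi_2=\b\pi_1$, the kernel of $\pi_1$ embeds in $\ker\a$, so this new pencil is again minimal. Its target has rank $\rk W'+h(f)$. After finitely many such steps, both ranks are positive. \qed\\

Put $\La=\Q_p(\lambda)$. For an effective pencil $M$, we define a coherent sheaf on $X_\La$ by
$$\cE(M)=\ker\big(\lambda\a-\b:W\otimes\La\lra W'\otimes\La\big)\ .$$
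As $\a$ is surjective, $\lambda\a-\b$ is surjective at the generic point, so $\cE(M)$ has rank $h(M)$. If $W$ and $W'$ are vector bundles, so is $\cE(M)$, since $X_\La$ is regular of dimension at most $2$.

A {\it covering} $\pi:\wt M\to M$ is a pair of non zero morphisms $\wt W\to W$ and $\wt W'\to W'$ commuting with $\a$ and $\b$. The two pencils then present the same elements, and $\wt M$ is effective if $M$ is. If $U$ and $U'$ are the kernels of the two morphisms, we have
$$h(\wt M)=h(M)+\dim U-\dim U'\ .\leqno{(1)}$$
For $M$ effective, the snake lemma gives an exact sequence
$$0\lra N^0\otimes_\La\O_{X_\La}\lra\cE(\wt M)\overset{\cE(\pi)}\lra\cE(M)\lra N^1\otimes_\La\O_{X_\La}\ ,\leqno{(2)}$$
where $N^0$ and $N^1$ are the kernel and the cokernel of $\lambda\a-\b:U\otimes\La\to U'\otimes\La$.

\begin{prop}\label{criterion} Let $M$ be an effective pencil.

i) If $M$ is minimal, then $\lambda\a-\b$ is injective on $|W|\otimes\La$. In other words, $H^0(X_\La,\cE(M))=0$.

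ii) If $H^0(X_\La,\cE(M))=0$ and $\Hom(\cE(M),\O_{X_\La})=0$, then $M$ is minimal.
\end{prop}

\pr i) Otherwise the kernel contains a polynomial $\sum_{i=0}^nw_i\lambda^i$ with $w_n\neq0$. Then
$$\b w_0=0\ \ ,\ \ \b w_i=\a w_{i-1}\ \ (1\leq i\leq n)\ \ ,\ \ \a w_n=0\ .$$
The span $U$ of the $w_i$ therefore satisfies $\b U\subset\a U$ and $\dim\a U<\dim U$. So $M$ is a covering of a pencil with terms $W/U$ and $W'/\a U$. By (1), this pencil has smaller height, a contradiction.

ii) Let $M_1$ be an effective minimal pencil presenting the same elements. Then $M$ and $M_1$ are isomorphic as diagrams in $\cQ$. The graphs of the two components of an isomorphism form a pencil $\wt M$ which covers both. By (2), the map $\cE(\wt M)\to\cE(M)$ is surjective. By (2) again, the kernel of $\cE(\wt M)\to\cE(M_1)$ is a trivial bundle, so its image in $\cE(M)$ is zero. Thus $\cE(M)$ is a quotient of a subsheaf of $\cE(M_1)$, and $h(M)\leq h(M_1)$. \qed

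\subsection{The action of the centraliser}\

\begin{prop}\label{action} Let $M$ be an effective minimal pencil and $f=\a^{-1}\b\in\End_\cQ(W)$. There is a homomorphism of $\Q_p$-algebras
$$\rho:Z(f)\lra\End(\cE(M))$$
such that $\rho(f)$ is the multiplication by $\lambda$.
\end{prop}

\pr Let $g_1,\ldots,g_m\in Z(f)$, with $g_1=1$. Let $\wt W\subset W^m$ be the graph of $(g_i)$ and $\wt W'\subset W'^m$ the graph of $(\a g_i\a^{-1})$. As $\b g_i=(\a g_i\a^{-1})\b$, both $\a$ and $\b$ map $\wt W$ to $\wt W'$. We get a pencil
$$\wt M=M(g_1,\ldots,g_m)\ ,$$
with projections $\pi_i:\wt M\to M$, and $\pi_1$ is a covering.

We claim that $\cE(\pi_1)$ is an isomorphism. Let $U$ and $U'$ be the kernels of $\pi_1$. As $U\subset|W|^m$, the map $\lambda\a-\b:U\otimes\La\to U'\otimes\La$ is injective (prop.~\ref{criterion}). As $M$ is minimal, (1) gives $\dim U\geq\dim U'$. So this map is bijective, and the claim follows from (2).\\

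For $g\in Z(f)$, we use the pencil $M(1,g)$ to define
$$\rho(g)=\cE(\pi_2)\,\cE(\pi_1)^{-1}\ .$$
If $g_j=gg_i$ in a family as above, then $(\pi_i,\pi_j)$ maps $M(g_1,\ldots,g_m)$ to $M(1,g)$, so that
$$\cE(\pi_j)=\rho(g)\,\cE(\pi_i)\ .$$
Applied to the family $(1,g',gg')$, this gives $\rho(gg')=\rho(g)\rho(g')$. For $c,c'\in\Q_p$, the projections of $M(1,g,g',cg+c'g')$ satisfy $\pi_4=c\pi_2+c'\pi_3$, so $\rho$ is $\Q_p$-linear. Clearly $\rho(1)=1$.\\

Finally, take $\wt M=M(1,f)$. Then $\wt W'$ is the image of $(\a,\b):W\to W'\oplus W'$. This is a monomorphism of $\BC$, since an element of $|W|$ killed by $\a$ and $\b$ is killed by $\lambda\a-\b$. If we use it to identify $\wt W'$ with $W$, the two arrows of $\wt M$ become $\pi_1$ and $\pi_2$. Hence $\cE(\wt M)=\ker(\lambda\pi_1-\pi_2)$ and $\rho(f)=\lambda$. \qed

\subsection{Proof of theorem B}\label{proofB}\

Assertion (i) follows from propositions \ref{minimal} and \ref{scalar}.

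Let $f$ be any element with $h=h(f)>0$. Choose a minimal pencil $M$ whose terms are vector bundles, so that $\cE=\cE(M)$ is a vector bundle of rank $h$. As $Z(f)$ is a skew field, $\rho$ is injective. As $\rho(f)=\lambda$, we see that {\it an element of positive height is automatically transcendental}. We identify $\Q_p(f)$ with $\La$.

The $\La$-bilinear form
$$(g,g')\mapsto{\rm tr}\,\rho(gg')\in H^0(X_\La,\O_{X_\La})=\La$$
on $Z(f)$ is non degenerate, since it takes the value $h$ on $(g,g^{-1})$. Hence, if $g_1,\ldots,g_n$ are linearly independent over $\La$, the vectors $({\rm tr}\,\rho(g_ig'))_{1\leq i\leq n}$, for $g'\in Z(f)$, span $\La^n$. It follows that the $\rho(g_i)$ are linearly independent over the field of rational functions of $X_\La$. So $n\leq h^2$.\\

Let $L$ be a commutative subfield containing $\La$. Through $\rho$, the bundle $\cE$ is the direct image of a vector bundle $\cL$ under the finite \'etale map $X_L\to X_\La$. As $X_L$ is connected, $[L:\La]$ divides $h$.

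Suppose that $[L:\La]=h$. Then $\cL$ is a line bundle. Extend it to a line bundle on the regular scheme $X\times Y$, where $Y\to\mathbb{P}^1$ is the curve with function field $L$. The bundle $\cE$ extends to $X\times\mathbb{A}^1$ as the kernel of $\lambda\a-\b$. For $a\in\Q_p$, the map $a\a-\b$ is non zero, hence is surjective with a trivial bundle as kernel. So this extension is trivial on $X\times a$. It agrees with the direct image of $\cL$ over a dense open subset of $\mathbb{A}^1$, over which we may assume that $Y$ is \'etale.

Choose a rational point $a$ of this subset and a point $y$ of $Y$ above it. The direct image on $X$ of $\cL|_{X\times y}$ is a direct summand of a trivial bundle, so $\cL|_{X\times y}$ is trivial. By proposition \ref{pic},
$$H^0(X_\La,\cE)=H^0(X_L,\cL)\neq0\ .$$
This contradicts proposition \ref{criterion}. \qed

\section{Function fields and vector bundles on $X\times Y$}

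\subsection{Spaces of maps $X\to Z$}\

Put $P_n=H^0(X,\O_X(n))$. These are Banach spaces and the multiplications $P_m\times P_n\to P_{m+n}$ are continuous \cite{FF}. By \S\ref{bc}, a map between finite sums of $P_n$'s which is induced by a morphism of bundles has closed image.

Let $Z$ be a smooth locally closed subscheme of $\mathbb{P}^N_{\Q_p}$ and let $d\geq1$. We denote by $\cH\subset P_d^{N+1}$ the set of tuples $s$ which have no common zero and define a morphism $s:X\to Z$.

\begin{prop}\label{banach} Let $\cB$ be a vector bundle on $Z$ and $a\in\Z$. For $s\in\cH$, put $\cB_s=s^*\cB\otimes\O_X(-a)$.

i) $\cH$ is open in a closed subset of $P_d^{N+1}$. In particular, it is a Baire space.

ii) The condition $H^1(X,\cB_s)=0$ is open on $\cH$. So is the condition $\dim H^0(X,\cB_s)\leq k$, for each integer $k$.

iii) Assume that $H^1(X,s^*T_Z)=0$ and that $\dim H^0(X,\cB_{s'})$ is finite and constant for $s'$ near $s$. Then, for every extension $\wt s:X\otimes\Q_p[\e]/\e^2\to Z$ of $s$, every section of $\cB_s$ lifts to a section of $\wt s^*\cB\otimes\O_X(-a)$.
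\end{prop}

\pr i) Let $F=(F_1,\ldots,F_m)$ be homogeneous equations of the closure $\ov Z$. Let $G_1,\ldots,G_k$ be forms of the same degree $e\geq1$ whose common zero set in $\ov Z$ is $\ov Z\setminus Z$. Then $s\in\cH$ if and only if $F(s)=0$ and the $G_i(s)$ have no common zero on $X$. The last condition holds if and only if
$$(G_i(s)):P_n^k\lra P_{n+de}$$
is surjective for some $n\geq0$. Surjectivity of an operator between Banach spaces is an open condition.\\

ii) Write $\cB^\vee$ as the restriction to $Z$ of the sheaf attached to a finitely generated graded module, concentrated in degrees $\geq|a|$, over the homogeneous coordinate ring of $\ov Z$. Dualising a graded free resolution gives a locally split exact sequence on $Z$
$$0\lra\cB\lra\cK^0\lra\cK^1\lra\cK^2\ .$$
Each $\cK^i$ is a finite sum of $\O_Z(n)$'s with $n\geq|a|$, and the maps are matrices of forms. Pull back by $s$, twist, and take global sections. We get a complex of Banach spaces
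$$K^0\overset{\delta_s}\lra K^1\overset{\delta'_s}\lra K^2\ ,$$
whose terms do not depend on $s$ and whose cohomology in degrees $0$ and $1$ is that of $\cB_s$. The two operators depend polynomially on $s$ and have closed images.

Assume that $H^1(X,\cB_s)=0$. By the open mapping theorem, there is $\gamma>0$ such that each $v\in K^1$ can be written $\delta_sw+v'$, with $\|w\|\leq\gamma\|v\|$ and $\|v'\|\leq\gamma\|\delta'_sv\|$. Let $s'$ be so close to $s$ that $\delta_{s'}-\delta_s$ and $\delta'_{s'}-\delta'_s$ have norm at most $1/2\gamma$. If $v\in\ker\delta'_{s'}$, then $v-\delta_{s'}w$ lies in $\ker\delta'_{s'}$ and has norm at most $\|v\|/2$. Iterating, we get $v\in\delta_{s'}K^0$. So $H^1(X,\cB_{s'})=0$.

Assume now that $\ker\delta_s$ is finite dimensional, and let $K'$ be a closed complement. Then $\delta_s$ is bounded below on $K'$. So are the $\delta_{s'}$ for $s'$ near $s$, with a uniform constant. The projection along $K'$ therefore embeds $\ker\delta_{s'}$ in $\ker\delta_s$.\\

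iii) As $H^1(X,\O_X)=0$, the line bundle $\O_X(d)$ has no non trivial infinitesimal deformation. So $\wt s$ is given by a tuple $s+s_1\e$. We first extend this tuple to a convergent series
$$s(\e)=s+\sum_{n\geq1}s_n\e^n\ \ \text{ with }\ \ F(s(\e))=0\ .$$
Let $n\geq2$ and suppose that $s_1,\ldots,s_{n-1}$ solve the equation modulo $\e^n$. They define a morphism $X\otimes\Q_p[\e]/\e^n\to Z$. It lifts modulo $\e^{n+1}$, because $Z$ is smooth and $H^1(X,s^*T_Z)=0$. The identification of the inverse image of $\O_Z(1)$ with $\O_X(d)$ lifts as well. So the equation for $s_n$ has a solution.

This equation has the form $dF_s(s_n)=c_n$. Here $c_n$ is a sum of values of finitely many fixed continuous multilinear maps on tuples $(s_{i_1},\ldots,s_{i_r})$, with $r\geq2$, $i_j\geq1$ and $\sum i_j=n$. As $dF_s$ has closed image, there is $A\geq1$, independent of $n$, such that we can choose a solution with
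$$\|s_n\|\leq A\max\|s_{i_1}\|\cdots\|s_{i_r}\|\ .$$
By induction, $\|s_n\|\leq A^{n-1}\|s_1\|^n$. So the series converges for small $\e\in\Q_p$, and then $s(\e)\in\cH$ by (i).

Let $\sigma\in\ker\delta_s$. For $\e$ small, the embedding $\ker\delta_{s(\e)}\to\ker\delta_s$ of (ii) is bijective by assumption. So there is $v_\e\in K'$ with $\delta_{s(\e)}(\sigma+v_\e)=0$, and the lower bound on $K'$ gives $\|v_\e\|=O(|\e|)$. Write $\delta_{s(\e)}=\delta_s+\e\dot\delta+O(\e^2)$. Then
$$\dot\delta\sigma=-\lim_{\e\to0}\delta_s(v_\e/\e)\ .$$
As $\delta_s$ has closed image, $\dot\delta\sigma=-\delta_sv$ for some $v\in K^0$. The required lift is $\sigma+\e v$. \qed

\subsection{Realisation of function fields}\

\begin{thm}\label{function} Every function field $L$ is isomorphic to a maximal commutative subfield of $\sC$.
\end{thm}

Let $Y$ be the curve with function field $L$ and fix a closed point $y_0$ of $Y$. Put $S=X\times Y$ and let $q:S\to X$ be the projection. For a sheaf $\cG$ on $Y$, or on a product with $Y$, we write $\cG(n)=\cG\otimes\O_Y(ny_0)$. We say that a vector bundle $\cG$ on $S$ is {\it balanced} if it is trivial on $X\times y_0$.

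For a balanced $\cG$, the quotient $\cG(n)/\cG(n-1)$ has a finite dimensional $H^0$, no $H^1$, and a direct image of degree $0$ on $X$. Moreover $q_*\cG(n)=0$ for $n\ll0$ and $R^1q_*\cG(n)=0$ for $n\gg0$. By induction on $n$, we deduce that
$$\dim H^0(S,\cG)<\infty\ \ ,\ \ H^2(S,\cG)=H^1(X,R^1q_*\cG)=0\ ,\leqno{(3)}$$
and that the integer
$$c(\cG)=\deg R^1q_*\cG(n)-\deg q_*\cG(n)$$
does not depend on $n$.

\begin{lemma}\label{bundle} There is a balanced bundle $\cF$ of rank $2$ on $S$ such that $c(\cF)=1$ and $H^0(S,\cF(n))=0$ for all $n\in\Z$.
\end{lemma}

\noindent{\it Deduction of the theorem from the lemma}: Let $\cF_L$ be the restriction of $\cF$ to $X_L$. Clearing denominators, we get $H^0(X_L,\cF_L)=0$. By proposition \ref{pic}, $\det\cF_L$ is trivial. So $\cF_L^\vee\simeq\cF_L$ has no non zero section either.

For $n$ large, put
$$W_n=R^1q_*\cF(-n)\ .$$
By relative duality, this is the vector bundle dual to $q_*(\cF^\vee(n)\otimes\omega_Y)$, so $\Hom(W_n,\O_X)=0$. It has degree $c(\cF)=1$, and its slopes are $\geq0$ by (3). Hence $W_n$ is elementary.

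The natural maps $W_{n+1}\to W_n$ are surjective, hence are isomorphisms in $\cQ$. Each $a\in H^0(Y,\O_Y(k))$ defines maps $W_{n+k}\to W_n$, compatible with these maps, with sums and with products. Setting $A=\O_Y(Y\setminus y_0)$, we get a homomorphism of $\Q_p$-algebras
$$\iota:A\lra\End_\cQ(W_n)\simeq\sC\ .$$

Let $f\in A$ have a pole of order $k>0$ at $y_0$, and view $L$ as a finite extension of $\La$ by $\lambda\mapsto f$. The element $\iota(f)$ is presented by the pencil $M=(1,f:W_{n+k}\to W_n)$. On $Y\otimes\La$, the section $\lambda-f$ of $\O_Y(k)$ has ${\rm Spec}\,L$ as its scheme of zeros. This gives an exact sequence
$$0\lra\cF(-n-k)\otimes\La\overset{\lambda-f}\lra\cF(-n)\otimes\La\lra\cF_L\lra0\ .$$
Taking direct images, we see that $\cE(M)$ is the direct image of $\cF_L$ under the finite \'etale map $X_L\to X_\La$. Its dual is then the direct image of $\cF_L^\vee$. So $M$ is minimal (prop.~\ref{criterion}), and
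$$h(\iota(f))=2[L:\La]\ .$$

In particular $\iota(f)$ is transcendental (\S\ref{proofB}). As every proper quotient of $A$ is finite dimensional, $\iota$ is injective and extends to $L$. By theorem B, a commutative subfield containing $\iota(L)$ has degree at most $h(\iota(f))/2=[L:\La]$ over $\Q_p(\iota(f))$. So it is equal to $\iota(L)$. \qed\\

\noindent{\it Proof of the lemma}:

a) {\it A first bundle.} Let $z$ be a closed point of $q^{-1}(\infty)$ outside $X\times y_0$, with ideal $\cI_z$. As $H^2(S,\O_S)=0$, the map from $\Ext^1(\cI_z,\O_S)$ to $H^0(S,\cE xt^1(\cI_z,\O_S))\simeq C$ is surjective. An extension
$$0\lra\O_S\lra\cF_0\lra\cI_z\lra0$$
whose class has non zero image is locally free \cite{Se}. It is balanced. Since the direct images of $\O_S$ are trivial and $q_*(\O_S/\cI_z)=C$, we have $c(\cF_0)=1$.\\

b) {\it A space of deformations.} Choose $b$, and then $a\geq2$, so large that
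$$R^1q_*\cF_0(b)=0\ \ ,\ \ H^1(X,q_*\cF_0(b)\otimes\O_X(a))=0\ ,$$
and that $\cF_0$ is a quotient of $\cV=(q^*\O_X(-a))(-b)^{\oplus r}$ for some $r$.

Consider the Quot scheme \cite{Gr} of the quotients $\cG$ of $\O_Y(-b)^{\oplus r}$ which have the same Hilbert polynomial as the fibres of $\cF_0$ over $X$. Let $Z$ be the open subscheme where $\cG$ is locally free of rank $2$ and $H^1(\cG(b))=0$. It is smooth, because the obstruction space at $\cG$ is a quotient of $H^1(\cG(b))^{\oplus r}$. Let $\cU$ be the universal quotient on $Z\times Y$. For $n\geq b$, the direct image $\cB^n$ of $\cU(n)$ on $Z$ is locally free and commutes with base change. We embed $Z$ in a projective space by means of $\det\cB^{n_0}$, for a suitable large $n_0$.

The bundle $\cF_0$ defines a morphism $s_0:X\to Z$, of degree $d=a\cdot\rk\cB^{n_0}-1\geq1$. Let $\cH$ be the space attached to $Z$ and $d$. Each $s\in\cH$ gives an exact sequence of vector bundles on $S$
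$$0\lra\cK_s\lra\cV\lra\cF_s\lra0\ \ ,\ \ \cF_s=(s\times1)^*\cU\otimes q^*\O_X(-a)\ ,$$
and $q_*\cF_s(n)=s^*\cB^n\otimes\O_X(-a)$ for $n\geq b$. For $n=n_0$, this bundle has degree $-1$.

Let $\Omega\subset\cH$ be the set of those $s$ for which $\cF_s$ is balanced and $H^1(X,s^*\cB^b)=0$. It contains $s_0$. It is open, by proposition \ref{banach} (ii) applied to $\cB^b$ and to the direct image of $\cU|_{Z\times y_0}$. For $s\in\Omega$, we have $c(\cF_s)=1$ and $\Ext^1(\cV,\cF_s)=0$, while $\Ext^2(\cF_s,\cF_s)=0$ by (3). So $\Ext^1(\cK_s,\cF_s)=0$. As $s^*T_Z=q_*\cH om(\cK_s,\cF_s)$, we conclude that
$$H^1(X,s^*T_Z)=0\ \ \text{ and }\ \ H^0(X,s^*T_Z)\lra\Ext^1(\cF_s,\cF_s)\ \text{ is surjective.}\leqno{(4)}$$

For $n\geq b$, let $\Omega_n$ be the open subset of $\Omega$ where $H^0(S,\cF_s(n))=0$. By Baire's theorem, it suffices to show that each $\Omega_n$ is dense in $\Omega$.\\

c) {\it Density.} Suppose that $\Omega'\subset\Omega$ is open, non empty and disjoint from $\Omega_n$. Put $n'=n+2g$, where $g$ is the genus of $Y$ over its field of constants. Choose $s\in\Omega'$ for which the dimension of $H^0(S,\cF_s(n'))$, which is finite by (3), is as small as possible, and put $\cF=\cF_s$. By semi-continuity, this dimension is constant near $s$. By (4) and proposition \ref{banach} (iii), every section of $\cF(n')$ lifts to every first order deformation of $\cF$. In other words, the product
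$$\Ext^1(\cF,\cF)\otimes H^0(S,\cF(n'))\lra H^1(S,\cF(n'))\leqno{(5)}$$
is zero. Its target is not zero, because $q_*\cF(n')$ has degree $-1$. We shall reach a contradiction by showing that (5) is surjective.

Let $\sigma_0$ be a non zero section of $\cF(n)$. We claim that every prime divisor $\Delta$ along which $\sigma_0$ vanishes is of the form $X\times y$. We may assume that $\Delta\neq X\times y_0$. If $\sigma_0$ vanishes to order $k$ along $X\times y_0$, it is a section of $\cF(n-k)$ whose restriction to $X\times y_0$ is not zero. As $\cF$ is balanced, this restriction vanishes nowhere. So $\Delta$ does not meet $X\times y_0$. It is therefore proper and affine over $X$, hence finite and flat. The characteristic polynomial of a global function on $\Delta$ has its coefficients in $\Q_p$. So the image of $\O_Y(Y\setminus y_0)$ in $H^0(\Delta,\O_\Delta)$ is algebraic over $\Q_p$, and $\Delta$ lies over a closed point $y$. As $X\times y$ is integral, the claim follows.

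Thus $\sigma_0$ comes from a map $\sigma:\cM\to\cF$ with finite zero locus, where $\cM$ is the inverse image of $\O_Y(D-ny_0)$ for an effective divisor $D$ on $Y$. If $\cI$ is the ideal of this zero locus, the Koszul complex of $\sigma$ gives an exact sequence
$$0\lra\cF\otimes\cM\otimes(\det\cF)^{-1}\lra\cE nd(\cF)\overset{\circ\,\sigma}\lra\cI\otimes\cF\otimes\cM^{-1}\lra0\ .$$
Its first term is balanced and $\O_S/\cI$ has finite support. So, by (3), composition with $\sigma$ is a surjection
$$\Ext^1(\cF,\cF)\lra H^1(S,\cF\otimes\cM^{-1})\ .$$
On the other hand, $\O_Y(D+2gy_0)$ is generated by global sections $\tau_1,\ldots,\tau_m$. They define a surjection $(\cF\otimes\cM^{-1})^m\to\cF(n')$ whose kernel is balanced. By (3) again, this map is surjective on $H^1$. So the products of $\Ext^1(\cF,\cF)$ with the sections $\sigma\tau_i$ span $H^1(S,\cF(n'))$, and (5) is surjective. \qed

\section{Algebraic extensions}

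\subsection{Algebraic points of a graph}\

As $G_{\Q_p}$ acts on $X$ and fixes $\infty$, it acts on $\sC$ by automorphisms $g\mapsto{}^\sigma g$. The graph of ${}^\sigma g$ is $\sigma(\Gamma_g)\subset C^2$.

\begin{prop}\label{points} If $g\in\sC$ does not belong to $C$, then
$$\dim\big(\Gamma_g\cap\ov\Q_p^{\,2}\big)\leq3\nu(g)\ .$$
\end{prop}

\pr Put $\nu=\nu(g)\geq1$. If the inequality fails, there are a finite extension $K$ of $\Q_p$ and a subspace $T\subset\Gamma_g\cap K^2$ with $\dim T>3\nu$. Its first projection $T_1$ has dimension $>2\nu$.

Let $\sigma\in G_K$ and $U=U_g+\sigma(U_g)$. Then $g-{}^\sigma g$ is represented by a morphism $C\to C/U$ which vanishes on $T_1$. A non zero morphism $C\to C/U$ has a kernel of dimension $\dim U\leq2\nu$. Therefore ${}^\sigma g=g$.

So the subobject $\Gamma_g$ of $C\oplus C$ is stable under $G_K$. This defines a semi-linear action of $G_K$ on the vector bundle $\Gamma_g\simeq\O_X(1/\nu)$, for which $T$ consists of invariant sections. The divisor of a $G_K$-invariant rational function on $X$ is supported at $\infty$ and has degree $0$, so $\Q_p(X)^{G_K}=\Q_p$. By Artin's lemma on semi-linear actions, invariant sections which are linearly independent over $\Q_p$ are then linearly independent over $\Q_p(X)$. This gives $\dim T\leq\nu$, a contradiction. \qed

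\subsection{Realisation of infinite algebraic extensions}\

\begin{thm}\label{algebraic} Every infinite algebraic extension $L$ of $\Q_p$ is isomorphic to a maximal commutative subfield of $\sC$.
\end{thm}

\begin{lemma}\label{step} Let $E\subsetneq E'$ be finite extensions of $\Q_p$ and $N\geq1$. Every embedding $\iota:E\to\sC$ extends to an embedding $\iota':E'\to\sC$ with the following property: if $g\in\sC$ commutes with $\iota'(E')$ and $\nu(g)\leq N$, then $g\in\iota(E)$.
\end{lemma}

\noindent{\it Deduction of the theorem from the lemma}: As $\Q_p$ has finitely many extensions of each degree, $L$ is the union of a strictly increasing sequence $(L_n)_{n\geq1}$ of finite extensions. Start from any embedding of $L_1$, and extend it from $L_n$ to $L_{n+1}$ by the lemma, with $N=n$. If $g$ commutes with the image of $L$, then it lies in the image of $L_n$ as soon as $n\geq\nu(g)$. \qed\\

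\noindent{\it Proof of the lemma}: Conjugation by $u\in\sC^\times$ increases $\nu$ by at most $\nu(u)+\nu(u^{-1})$. By corollary \ref{sn}, we may therefore enlarge $N$ and assume that $\iota$ is an inclusion $E\subset\ov\Q_p\subset C$. Put $e=[E:\Q_p]$ and $e'=[E':\Q_p]$. Choose a multiple $m=ke$ of $e'$ such that
$$m^2/e-m^2/e'>2m\ \ \text{ and }\ \ m-e'N>\max(3N,e)\ .$$

a) {\it A subspace of $\ov\Q_p$.} Let $\varpi\in\ov\Q_p$ have degree $>2^{k+1}$ over $E$, and put
$$U=\bigoplus_{i=1}^kE\varpi^{2^i}\ ,$$
so that $\dim U=m$. This is a Sidon space in the sense of \cite{BSZ}:
$$\dim_E\{v\in U\mid cv\in U\}\leq1\ \ \text{ for all }c\in C\setminus E\ .\leqno{(6)}$$
Indeed, view the elements of $U$ as polynomials in $\varpi$. If (6) fails, there are non zero $v_1,v_2\in U$, of different degrees, with $u_i=cv_i\in U$. Subtracting from $c$ an element of $E$, we may assume that $\deg u_1\neq\deg v_1$. The relation $u_1v_2=u_2v_1$ is an identity between polynomials, so
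$$\deg u_1+\deg v_2=\deg u_2+\deg v_1\ .$$
A sum of two powers of $2$ determines its terms. So $\deg v_1$ is equal to $\deg u_1$ or to $\deg v_2$, which is absurd.\\

b) {\it The embedding.} As $C/U\simeq\O_X(-1/m)[1]$, the subring $D=\End_{\BC}(C/U)$ of $\sC$ is a central division algebra of dimension $m^2$. It contains $E$. As $e'$ divides $m$, the field $E'$ embeds in $D$, and by Skolem--Noether we may choose an embedding extending $\iota$. Let $\theta$ be the image of a generator of $E'$ over $\Q_p$. The centralisers of $E$ and of $\theta$ in $D$ have dimensions $m^2/e$ and $m^2/e'$. So the set of conjugates of $\theta$ under the first of them has a Zariski closure of dimension $m^2/e-m^2/e'>2m$.

Say that $t\in D$ is {\it special} if it is induced by an endomorphism of $C/V$ for some subspace $V\subsetneq U$. We claim that the special elements lie in a subvariety of $D$ of dimension at most $2m$.

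The group $H=\Ext^1(C/U,\O_X)$ is a right $D$-vector space. The connecting homomorphism embeds the dual $U^*$ in $H$, and the kernel of $H\to\Ext^1(C/V,\O_X)$ is $(U/V)^*\subset U^*$. If $t$ lifts to $C/V$, it preserves this kernel. So, for $t$ special, there are $\xi,\xi'\in U^*$ with $\xi\neq0$ and $\xi t=\xi'$. Now view $U^*\times U^*\times D$ as an affine space over $\Q_p$. The triples $(\xi,\xi',t)$ such that $\xi t=\xi'$ and such that $t'\mapsto\xi t'$ is injective form a locally closed subvariety. It projects injectively to $U^*\times U^*$, so it has dimension at most $2m$. Its image in $D$ contains the special elements, whence the claim.

We may therefore choose $\iota':E'\to D$, extending $\iota$, so that $\theta$ is not special. Let $R=\iota'(E')$. We have $U_R\subset U$, and $\theta$ is induced by an endomorphism of $C/U_R$ (lemma \ref{calcul}). Hence
$$U_R=U\ .$$

c) {\it The centraliser.} Let $g$ commute with $R$, with $\nu(g)\leq N$, and let $a_1=1,a_2,\ldots,a_{e'}$ be a basis of $R$. By lemma \ref{calcul},
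$$g[U_{a_i}]\subset U_{ga_i}+U_g=U_{a_ig}+U_g\subset a_i[U_g]+U_g\ .$$
Summing over $i$, we get $g[U]\subset\sum_ia_i[U_g]$. The right hand side contains $\sum_iU_{a_i}=U$, with codimension at most $e'N$. As $\Gamma_g\cap(U\times C)$ has dimension at least $m$ and is contained in $U\times g[U]$, it follows that
$$\dim(\Gamma_g\cap U^2)\geq m-e'N>\max(3N,e)\ .$$
By proposition \ref{points}, $g\in C$. By (6), $g\in E$. \qed

\section{The maximal subfields of $\sC$ and the skew field $\cD_K$}

\subsection{Proof of theorem A}\

Let $L$ be a maximal commutative subfield of $\sC$. It contains the centre $\Q_p$.

-- If $L$ is algebraic over $\Q_p$, it is an infinite extension. Indeed, a finite extension is conjugate to a proper subfield of $C$ (cor.~\ref{sn}).

-- Otherwise, $L$ contains a transcendental element $f$, and $L\subset Z(f)$. By theorem B, either $Z(f)$ is conjugate to some $C_x$, in which case $L=Z(f)$, or $L$ is finite over $\Q_p(f)$.

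By proposition \ref{scalar}, the $C_x$ are maximal and pairwise non conjugate. The remaining assertions are theorems \ref{function} and \ref{algebraic}. \qed

\subsection{Proof of theorem C}\

Fontaine (\cite{Fo20}, th.~A and the section on torsion pairs) proves that cohomology induces an equivalence between $\cC(G_K)$ and the heart defined as in \S\ref{bc} from coherent $\O_X$-modules with a continuous semi-linear action of $G_K$. Forgetting the action gives an exact functor $\cC(G_K)\to\BC$. It preserves the underlying vector spaces, sends $C$ to $C$, and sends finite dimensional representations to finite objects. So it induces a homomorphism of skew fields
$$\cD_K\lra\sC\ ,$$
whose image is fixed by $G_K$.

Let $f\in\cD_K$ be transcendental, and suppose that $h(f)=0$. Then $f$ is conjugate in $\sC$ to some $c\in C_x$. For $\sigma\in G_K$, the element $f={}^\sigma f$ is also conjugate to $\sigma(c)\in C_{\sigma(x)}$. By proposition \ref{scalar}, $G_K$ fixes $x$ and $c$. So $x=\infty$, and $c\in C^{G_K}=K$ by the Ax--Sen--Tate theorem. This is absurd. Hence $h(f)>0$ and theorem B (ii) applies. The assertion on commuting elements follows.\\

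It remains to find a transcendental element. As $\cD_{\Q_p}\subset\cD_K$, we may assume that $K=\Q_p$. Let $R(G_K)$ be the Grothendieck group of finite dimensional $p$-adic representations of $G_K$. A morphism $u$ of $\cC(G_K)$ with finite dimensional kernel and cokernel has an index
$${\rm ind}(u)=[\ker u]-[{\rm coker}\,u]\in R(G_K)\ .$$
The index is additive under composition and extends to the isomorphisms of the quotient category.

An algebraic element $g\in\cD_K^\times$ has index $0$. Indeed, by lemma \ref{calcul}, it is induced by a $G_K$-equivariant automorphism of $C/U_{\Q_p(g)}$. Suppose that all the elements of $\cD_K$ are algebraic. The group $GL_3(\cD_K)$ is generated by commutators and diagonal matrices. So every automorphism of an object of length $3$ of the quotient category has index $0$.

Now let $D$ be a $(\varphi,N)$-module of dimension $2$ over $\Q_p$, with $N\neq0$ and slopes $1$ and $2$. For a line $\ell\neq\ker N$, consider the filtration with jumps $0$ and $3$ such that ${\rm Fil}^3D=\ell$. It is weakly admissible. The corresponding semi-stable representations $V_\ell$ are irreducible, and they are pairwise non isomorphic because the automorphisms of $D$ are scalars. By \cite{CF} and \cite{FF}, chap.~10, the bundle $V_\ell\otimes\O_X$ is a modification at $\infty$ of the equivariant bundle $\cG$ attached to $D$ and to the lattice $t^{-3}B^+_{dR}\otimes D$. Taking global sections gives an exact sequence in $\cC(G_K)$
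$$0\lra V_\ell\lra H^0(X,\cG)\overset{u_\ell}\lra t^{-3}B^+_{dR}/B^+_{dR}\lra0\ ,$$
once a basis of $D/\ell$ is chosen. The last term has length $3$ in the quotient category. For $\ell\neq\ell'$, its automorphism $u_{\ell'}u_\ell^{-1}$ has index $[V_{\ell'}]-[V_\ell]\neq0$. This contradiction ends the proof. \qed

\end{document}
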